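\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{LEMMA}{Lemma}[section]
\newtheorem{COROLLARY}{Corollary}[section]
\newenvironment{PROOF}{\par\noindent{\bf Proof}. }{\ \rule[-1pt]{4pt}{8pt}\par\vspace{2ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\begin{center}
{\large\textbf{THE CSP METHOD WITHOUT A SPECTRAL GAP:}}\\[1ex]
{\large\textbf{EXACT DECOUPLING IN BOUNDEDLY MANY STAGES}}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{small}
\paragraph{Abstract.}
The Computational Singular Perturbation (CSP) method of Lam and Goussis
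seeks a basis in which the modes of a stiff kinetic system evolve
independently. We prove that this goal can be reached without a small
parameter or a spectral gap, for reversible reactions in detailed balance
with arbitrary rate constants and an arbitrary analytic slow forcing.
Every trajectory in a fixed compact set splits into stages, whose number
per unit of slow time is bounded independently of the rate constants.
On each stage, a nearly constant, well-conditioned basis decouples all
modes exactly, and the CSP refinements contract by the ratio of two
adjacent relaxation rates, up to an explicit correction.
Both results follow from a finiteness theorem: the number of times a
trajectory crosses an analytic hypersurface is bounded uniformly in the
stiffness. For analytic fast--slow systems with simple, stable fast
spectrum, such a bound holds if and only if the fast eigenvalues are real.
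\end{small}

\section{Introduction and Summary of Results}

The rate constants of a detailed reaction mechanism are spread over many
orders of magnitude. A reduction method must separate the processes that
have died out from those that still drive the system.
The Computational Singular Perturbation (CSP) method of Lam and
Goussis~\cite{LG} does so by a change of basis. The right member of the
kinetic equation $x'=g(x)$ is written as $g=Af$, and the amplitudes $f$
then obey an equation $f'=\Lambda f$. The basis $A$ is called ideal if it
uncouples this equation. The method approaches an ideal basis by
successive refinements and discards the modes that are exhausted.

Zagaris, Kaper, and Kaper~\cite{ZKK1} justified the procedure for
fast--slow systems with a small parameter $\eps$. They proved that each
refinement gains one order in the approximation of the slow manifold of
Fenichel~\cite{Fen}. The analysis was extended to the fast
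fibers~\cite{ZKK2} and to systems in nonstandard form~\cite{LW}, and
hierarchies of well-separated scales are treated in~\cite{CT,GRZ,LRW}.
In all this work, the processes are grouped beforehand and the gaps between
the groups tend to infinity. An actual mechanism comes with no such
grouping. As Kaper and Kaper observed~\cite{KK}, its scales may be numerous
and poorly separated, and the set of fast variables may change with time.
This leaves three questions. Does a usable ideal basis exist when the rate
constants are arbitrary? What governs the refinements when there is no
$\eps$? And how often must the decomposition be changed along a trajectory?

We answer these questions for systems of the form
\[
  x' = -G(x)\nabla F(x)+\gamma h(x).
\]
The first term describes reactions in detailed balance, with a strictly
convex free energy $F$. Its rate constants are completely unrestricted.
The second term is any analytic forcing, such as inflow or slow
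irreversible chemistry, and $1/\gamma$ is the slow time scale. The case
$\gamma=0$ is a closed system. For $\gamma>0$ the system need not be a
gradient flow, and its slow dynamics may be periodic or chaotic.

We show that a trajectory of duration $T$ in a fixed compact set consists
of at most $N(1+\gamma T)$ stages, where $N$ does not depend on the rate
constants. On each stage there is a nearly constant, well-conditioned basis
in which $\Lambda$ is exactly diagonal, and the diagonal entries are the
negatives of the instantaneous relaxation rates (Theorem~\ref{t-ideal}).
These rates may cluster, coincide, or cross. We also show that each CSP
refinement reduces the coupling between the $M$ fastest modes and the others
by the ratio of the $(M+1)$st rate to the $M$th, plus an explicit correction
(Theorem~\ref{t-refine}). The ratio need not be small. Finally, the number
of exhausted modes, and every other semialgebraic CSP diagnostic, switches
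a bounded number of times (Corollary~\ref{c-switch}).

The proofs rest on a finiteness theorem (Theorem~\ref{t-finite}), which
takes up most of the article. It states that a trajectory crosses an
analytic hypersurface at most $N(1+\gamma T)$ times. For regular analytic
families of equations, such a bound is a consequence of Gabrielov's
theorem~\cite{Gab}; here it holds through all singular limits of the rate
constants. Asymptotic expansions alone cannot prove it, because terms
smaller than every power of the small parameters may still change sign
many times. We therefore prove an intermediate result
(Theorem~\ref{t-flat}) showing that such terms create no oscillation if the
variational equation is symmetric up to an integrable error. Slow manifold
expansions of arbitrary order, as in~\cite{ZKK1}, then permit an induction
on the number of stiff directions.

Two consequences can be stated without reference to the CSP method.
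In a closed mass-action network, the number of extrema of a concentration
is bounded in terms of the network and the ratio of the largest to the
smallest concentration (Corollary~\ref{c-mass}). For the fast--slow systems
of~\cite{ZKK1} with analytic data and simple fast eigenvalues, a bound
uniform in $\eps$ holds exactly when these eigenvalues are real
(Corollary~\ref{c-fs}).

Section~\ref{s-systems} introduces the systems and their basic estimates.
Section~\ref{s-CSP} describes the CSP method and states the main theorems.
The intermediate result is proved in Section~\ref{s-flat}, the finiteness
theorem in Section~\ref{s-finite}, and the results on the CSP method in
Section~\ref{s-analysis}. Section~\ref{s-appl} contains the applications,
including the Michaelis--Menten--Henri reaction. Section~\ref{s-disc}
discusses related work and the limits of the theory. Three classical lemmas
are collected in the Appendix.

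\section{Stiff Systems with Detailed Balance\label{s-systems}}

Fix a compact convex set $K\subset\R^n$, finitely many vectors
$\nu_r\in\R^n$, and functions $F$, $m_r$ and a vector field $h$ that are
real analytic near $K$. We assume that $m_r>0$ and that the Hessian
$H=D^2F$ is positive definite on $K$. Put $\mu=\nabla F$ and consider
\begin{equation}\label{system}
  x'=g(x)=-G(x)\mu(x)+\gamma h(x),\qquad
  G(x)=\sum_r k_r\,m_r(x)\,\nu_r\nu_r^T .
\end{equation}
The $\nu_r$ are the stoichiometric vectors. Mass-action kinetics in detailed
balance has this form; see~\cite{Mie} and Section~\ref{s-appl}.
The numbers $k_r\ge0$, $\gamma\ge0$, and $T>0$ are arbitrary, and a
\emph{trajectory} is a solution $x:[0,T]\to K$.
Constants denoted by $c$, $C$, and $N$ never depend on $k_r$, $\gamma$,
$T$, or the trajectory. Matrix norms are Euclidean operator norms.

The data may also depend analytically on a parameter $\theta$ in a compact
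box. We then adjoin $\theta$ to $x$ as an \emph{inert} coordinate, with
$\theta'=0$, and add a large multiple of $|\theta|^2$ to $F$. This preserves
both the dynamics and the hypotheses.

We call the symmetric matrix $G$ \emph{graded} if there are numbers
$\kappa_1\ge\dots\ge\kappa_n\ge0$ such that
\begin{equation}\label{graded}
  G_{ik}(x)=\min(\kappa_i,\kappa_k)\,a_{ik}(x),\qquad
  G(x)\ge c\,\diag(\kappa_1,\dots,\kappa_n).
\end{equation}
The number of positive $\kappa_i$ is the \emph{rank}. We set
$\kappa_{n+1}=0$.

\begin{LEMMA}\label{l-graded}
For every choice of the $k_r$, one of finitely many linear changes of
coordinates makes $G$ graded. The $a_{ik}$ are then fixed analytic
functions of $x$ and of parameters in $[0,1]$.
\end{LEMMA}
\begin{PROOF}
Go through the reactions with $k_r>0$ in order of decreasing $k_r$, and
select each $\nu_r$ that is independent of its predecessors. Let $\kappa_i$
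be the rate constant of the $i$th selected reaction. Complete the selected
vectors to a basis by standard unit vectors, and set $\kappa_i=0$ for these.
In this basis, $\nu_{r,i}\ne0$ implies $k_r\le\kappa_i$. This gives the first
relation in~(\ref{graded}), the parameters being the corresponding ratios
$k_r/\kappa_i$. The selected reactions alone give the second.
\end{PROOF}

\begin{LEMMA}\label{l-basic}
Let $g=-G\mu+\gamma h$, with $G$ graded on $K$. The following estimates hold
with constants that depend only on $K$, $F$, the constant $c$
in~(\ref{graded}), and $C^1$ bounds for $a_{ik}$ and $h$.

(a) $\sum_i\kappa_i|\mu_i|+|Dg+GH|\le C(|g|+\gamma)$.

(b) Every trajectory satisfies $\int_0^T|x'|\,dt\le C(1+\gamma T)$.

(c) Let $x$ and $\hat x$ be $C^1$ curves in $K$. Put $e=x-\hat x$,
$\delta\mu=\mu(x)-\mu(\hat x)$, and $\zeta=e'-g(x)+g(\hat x)$. Then
$V=F(x)-F(\hat x)-\mu(\hat x)\cdot e$ is comparable to $|e|^2$, and
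\begin{equation}\label{compare}
  V'\le-\delta\mu\cdot G(x)\,\delta\mu
  +C\bigl(\gamma+|g(\hat x)|+|\hat x'|\bigr)V+C|\zeta|V^{1/2}.
\end{equation}
In particular, if $\hat x$ is a trajectory and $\gamma T\le1$, then
\begin{equation}\label{stable}
  |e(t)|\le C\Bigl(|e(0)|+\int_0^t|\zeta|\Bigr).
\end{equation}
\end{LEMMA}
\begin{PROOF}
(a) Let $s$ be the rank. Only the leading $s\times s$ block of $G$ is
nonzero. The matrix $(G_{ik}/\kappa_k)_{i,k\le s}$ is bounded and has
determinant at least $c^s$, so its inverse is bounded. Hence
$\sum\kappa_i|\mu_i|$ is comparable to $|G\mu|\le|g|+C\gamma$. The matrix
$Dg+GH$ consists of $\gamma Dh$ and of terms in which $G$ is differentiated,
and the latter are $\cO(\sum\kappa_i|\mu_i|)$.

(b) We first extend $F$ from $K$ to a coercive $C^3$ function on $\R^n$ with
positive definite Hessian. To do so, cut $F$ off outside a neighborhood of
$K$ and add a large multiple of
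$\int_{|\omega|=1}(\omega\cdot x-\max_{y\in K}\omega\cdot y)_+^4\,d\omega$.
This convex function vanishes to second order on $K$ and has positive
definite Hessian elsewhere.

Fix $\ell\le s$ and write $\mu^\ell=(\mu_1,\dots,\mu_\ell)$. Let $\pi(x)$ be
obtained from $x$ by minimizing $F$ over the first $\ell$ coordinates, and
let $\mathcal{E}=F-F\circ\pi$. On $K$, the quantities $\mathcal{E}^{1/2}$,
$|x-\pi(x)|$, and $|\mu^\ell|$ are comparable. We have
$\nabla\mathcal{E}=\mu-\mu\circ\pi$. The first $\ell$ components of this
vector are $\mu^\ell$, and the others are $\cO(|\mu^\ell|)$. Therefore,
by~(\ref{graded}),
\[
  \mathcal{E}'\le-(c\kappa_\ell-C\kappa_{\ell+1})|\mu^\ell|^2
  +C|\mu^\ell|\Bigl(\gamma+\sum_{i>\ell}\kappa_i|\mu_i|\Bigr).
\]
Put $I_\ell=\kappa_\ell\int_0^T|\mu^\ell|\,dt$. If
$C\kappa_{\ell+1}\le c\kappa_\ell/2$, we integrate the resulting inequality
for $\mathcal{E}^{1/2}$ and obtain
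$I_\ell\le C(1+\gamma T+\sum_{i>\ell}I_i)$. Otherwise
$I_\ell\le CI_{\ell+1}$. Descending induction from $\ell=s$ bounds every
$I_\ell$ by $C(1+\gamma T)$, and (b) follows.

(c) Differentiation gives $V'=\delta\mu\cdot e'+\cO(|\hat x'||e|^2)$.
Moreover,
\[
  g(x)-g(\hat x)=-G(x)\,\delta\mu-\bigl(G(x)-G(\hat x)\bigr)\mu(\hat x)
  +\cO(\gamma|e|).
\]
By (a), the middle term is $\cO((|g(\hat x)|+\gamma)|e|)$. This
proves~(\ref{compare}). Gronwall's inequality for $V^{1/2}$ and part (b)
give~(\ref{stable}).
\end{PROOF}

\section{The CSP Method for Arbitrary Rate Constants\label{s-CSP}}

Let $A(t)$ be an invertible matrix along a trajectory, and let $B=A^{-1}$.
Since $g'=(Dg)g$, the amplitudes $f=Bg$ satisfy
\begin{equation}\label{Lambda}
  f'=\Lambda f,\qquad \Lambda=B(Dg)A-BA'.
\end{equation}
To separate the first $M$ modes from the others, one partitions $\Lambda$
into blocks $\Lambda^{ik}$, with $\Lambda^{11}$ of order $M$. The first $M$
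rows of $B$ are denoted by $B^1$. A CSP refinement~\cite{LG,ZKK1} is the
update
\begin{equation}\label{update}
  A^{(q+1)}=A^{(q)}
  \begin{pmatrix}I&-U\\0&I\end{pmatrix}
  \begin{pmatrix}I&0\\L&I\end{pmatrix},
\end{equation}
where $U=(\Lambda_{(q)}^{11})^{-1}\Lambda_{(q)}^{12}$ and
$L=\Lambda_{(q)}^{21}(\Lambda_{(q)}^{11})^{-1}$. We evaluate all these
quantities on the trajectory.

The matrix $GH$ is self-adjoint for the inner product defined by $H$. Its
eigenvalues $\lambda_1(x)\ge\dots\ge\lambda_n(x)\ge0$ are the
\emph{relaxation rates}. By Lemma~\ref{l-basic}, each eigenvalue of $Dg$
lies within $C(|g|+\gamma)$ of some $-\lambda_i$, and the time integral of
this discrepancy is at most $C(1+\gamma T)$. An \emph{eigenframe} at $x$ is
a matrix $E$ such that
\[
  E^THE=I,\qquad GHE=E\,\diag(\lambda_1,\dots,\lambda_n).
\]
Eigenframes and their inverses are uniformly bounded.

\begin{THEOREM}\label{t-ideal}
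For every $\eta>0$ there is an $N$ with the following property. For every
trajectory of~(\ref{system}), the interval $[0,T]$ can be cut into at most
$N(1+\gamma T)$ stages, each of length at most $1/\gamma$, and on each stage
there is an invertible $C^1$ matrix $A(t)$ for which
\begin{equation}\label{ideal}
  \Lambda(t)=-\diag\bigl(\lambda_1(x(t)),\dots,\lambda_n(x(t))\bigr).
\end{equation}
The total variation of $A$ on the stage is at most $\eta$, and $A(t)$ is
within $\eta$ of an eigenframe at $x(t)$.
\end{THEOREM}

A fundamental matrix of the variational equation always makes $\Lambda$
diagonal, but its columns may become exponentially close to parallel. The
content of the theorem lies in the bounds on $A$ and $N$.

On a stage $[t_0,t_1]$, with $A_i$ the columns of $A$, the theorem gives the
exact representation
\[
  x'(t)=\sum_{i=1}^nA_i(t)\,f_i(t_0)\exp\Bigl(-\int_{t_0}^t\lambda_i\Bigr).
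\]
The nonlinear motion is thus a sum of $n$ monotone relaxations in nearly
fixed directions. For small $\eta$, Lemma~\ref{l-basic}(b) gives
$\int_{t_0}^{t_1}|f_i|\le C$. Hence the total displacement caused by the
first $M$ modes during $[t,t_1]$ is at most
$C\exp(-(t-t_0)\min\lambda_M)$, whatever the value of $\lambda_{M+1}$.

The next theorem identifies the quantity that replaces $\eps$ in the
refinements.

\begin{THEOREM}\label{t-refine}
There is a constant $C$, and for each $q\ge0$ there is an $N_q$, with the
following property. For every trajectory, $[0,T]$ can be cut into at most
$N_q(1+\gamma T)$ stages, and the interior of each stage carries an analytic
eigenframe $A^{(0)}(t)$. Let $J=[t_0-\tau,t_0+\tau]$ lie in such an interior,
let $1\le M<n$ with $\lambda_M>0$, and suppose that
\begin{equation}\label{epsJ}
  \eps_J:=\max_J\frac{\lambda_{M+1}}{\lambda_M}
  +\frac{C(q+1)}{\tau\min_J\lambda_M}\le1 .
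\end{equation}
Then the first $q$ refinements of $A^{(0)}$ are defined at $t_0$, and at that
time $|A^{(q)}|\le C$, $|B_{(q)}|\le C$, and
\begin{equation}\label{refine}
  |\Lambda_{(q)}^{12}|,\ |\Lambda_{(q)}^{21}|\le\frac{C}{\tau}\,\eps_J^{\,q},
  \qquad
  |B_{(q)}^1g|\le\frac{C}{\tau}\,\eps_J^{\,q+1}.
\end{equation}
\end{THEOREM}

The last inequality measures how well the trajectory satisfies the CSP
condition $B^1_{(q)}g=0$. We derive both theorems from the following one.

\begin{THEOREM}\label{t-finite}
Let $\Phi$ be a vector-valued analytic function near $K$, and let $d\ge1$.
There is an $N$ such that, for every trajectory of~(\ref{system}) and every
real polynomial $P$ of degree at most $d$, the function $P(\Phi(x(t)))$
either vanishes identically or has at most $N(1+\gamma T)$ zeros.
\end{THEOREM}

\begin{COROLLARY}\label{c-switch}
Fix $q$ and a semialgebraic condition on $x$, $g$, the $\lambda_i$, the
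matrices produced by $q$ refinements in Theorem~\ref{t-refine}, and a list of
real tolerances. The times at which the condition holds form at most
$N(1+\gamma T)$ intervals, where $N$ is also independent of the tolerances.
\end{COROLLARY}

The usual tests for exhaustion of a mode are conditions of this kind.

\paragraph{Remark.}
For a closed system, all these bounds are independent of $T$. In general,
we can cut $[0,T]$ into at most $1+\gamma T$ pieces of length at most
$1/\gamma$. We therefore assume in the proofs that $\gamma T\le1$.

\section{Flat Perturbations of Tame Families\label{s-flat}}

The proof of Theorem~\ref{t-finite} is by contradiction, so we work with
sequences. A \emph{family} is a sequence of curves $x_j:J_j\to\R^n$, defined
on compact intervals, that converge uniformly to a point $x_*$ and solve
equations $x_j'=\sum_ic_{ij}X_i(x_j)$. Here the $X_i$ are finitely many
fixed germs of analytic vector fields at $x_*$, and the $c_{ij}$ are
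arbitrary real numbers. We usually omit the index $j$. All statements are
meant for large $j$, and all bounds are uniform in $j$ and $t$.

A family is \emph{tame} if, for every compact set $\Theta$ in a Euclidean
space and every function $p$ analytic near $\{x_*\}\times\Theta$, the number
of isolated zeros of $p(x(t),\theta)$ is bounded uniformly in
$\theta\in\Theta$. Adjoining convergent inert coordinates preserves tameness.

Suppose that a family is not tame. After passing to a subsequence and
adjoining such coordinates, we have one germ $p$ for which
$\varphi(t)=p(x(t))$ is not identically zero and has a number of zeros that
tends to infinity. A \emph{restriction} is a passage to a subsequence and to
subintervals on which this number still tends to infinity. If $J$ is cut into
a bounded number of pieces, we can restrict to the interior of one of them.
We can also make any bounded integral over $J$ of a nonnegative function tend
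to zero. Indeed, if there are $Z$ zeros, we cut $J$ into about $\sqrt Z$
pieces with equal integrals and keep the piece with the most zeros.

A function of $t$ is \emph{admissible} for a family if it has the form
$\Psi(\Phi(x(t)),c)$. Here $\Phi$ is a fixed vector of analytic germs, $\Psi$
is a fixed semialgebraic function, and $c$ is an arbitrary constant vector,
which may depend on $j$.

\begin{LEMMA}\label{l-adm}
Let $\phi$ be admissible for a tame family. The removal of a bounded number
of points cuts $J$ into intervals on each of which $\phi$ is analytic and has
constant sign ($+$, $-$, or $0$). On these intervals $\phi'$ agrees with an
admissible function. Consequently, we may also require that $\phi$ be
monotone, and convex or concave, on each interval.
\end{LEMMA}
\begin{PROOF}
Partition the domain of $\Psi$ into finitely many semialgebraic analytic
manifolds, on each of which $\Psi$ is analytic and has constant
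sign~\cite{BCR}. Membership in these manifolds is decided by the signs of
finitely many polynomials. Evaluated at $(\Phi(x),c)$, each polynomial is a
linear combination of fixed germs. After its coefficients are normalized,
tameness bounds the number of its isolated zeros. Remove these zeros. On each
remaining interval, $\phi'$ is the differential of $\Psi$ along one of the
manifolds, applied to $((D\Phi)x',0)$. This is a semialgebraic function of
$\Phi$, the germs $(D\Phi)X_i$, and constants. Repeating the argument for
$\phi'$ and $\phi''$ gives the last assertion.
\end{PROOF}

\begin{THEOREM}\label{t-flat}
Let the family $x$ solve $x'=X(x)$, for one fixed germ $X$, on intervals
$J=[t_-,t_+]$ with $t_-\to\infty$. Assume the following.

(A) For every $\ell$ there are a tame family $\xi$ on $J$, for which $t$ is
admissible, and an analytic germ $\Xi$ such that $x=\Xi(\xi)+\cO(t^{-\ell})$.

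(B) A substitution $v=W(x,t)u$ turns the variational equation $u'=(DX)u$ into
\[
  v'=\bigl(S(x,t)+R(t)\bigr)v,\qquad S=S^T,\qquad \int_J|R|\,dt=\cO(1).
\]
The entries of $W$, $W^{-1}$, and $S$ are fixed Laurent polynomials in $t$
whose coefficients are analytic germs in $x$.

Then the family $x$ is tame.
\end{THEOREM}

We suppose that the family is not tame and take $p$ and $\varphi$ as above.
We shall find a restriction on which $\varphi$ solves a linear equation whose
nontrivial solutions have boundedly many zeros.

\subsection{The Ideal of Flat Germs}

Adjoin the coordinate $\sigma=1/t$, which satisfies $\sigma'=-\sigma^2$.
Hypothesis (B) persists for $\sigma$ and for the inert coordinates needed to
define $p$, because these only add diagonal blocks to $DX$. We keep the
notation $x$, $X$, and $n$ for the enlarged system. Let $\cR$ be the
Noetherian ring of analytic germs at the limit point, and let $\cL$ be
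differentiation along $X$. Each element of $\cR$ defines a function of $t$,
and $\cL$ corresponds to $d/dt$. Hypothesis (A) and Taylor expansion in
$\sigma$ give the following property.

\begin{quote}
(A$'$) For every $\ell$, any finitely many elements of $\cR$ agree within
$\cO(t^{-\ell})$ with admissible functions of one tame family, for which $t$
is admissible.
\end{quote}

A function is \emph{flat} if it is $\cO(t^{-\ell})$ for every $\ell$, and
\emph{moderate} if it is $\cO(t^\ell)$ for some $\ell$. The flat elements of
$\cR$ form an ideal $\fp$, which can only grow under restriction. Since $\cR$
is Noetherian, we may assume that no restriction enlarges $\fp$.

\begin{LEMMA}\label{l-prime}
If $a\in\cR\setminus\fp$, then $1/a$ is moderate on some restriction.
The ideal $\fp$ is prime, $\sigma\notin\fp$, and $\cL\fp\subset\fp$.
\end{LEMMA}
\begin{PROOF}
For each $\ell$, choose an admissible $a_\ell$ with
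$|a-a_\ell|\le t^{-\ell}/2$. By Lemma~\ref{l-adm}, the set
$\{|a_\ell|\ge t^{-\ell}\}$ and its complement consist of boundedly many
intervals. If for some $\ell$ the first set contains unboundedly many zeros
of $\varphi$, we have the desired restriction. Otherwise, for each $\ell$ we
can choose an arbitrarily large index $j_\ell$ and an interval containing at
least $\ell$ zeros on which $|a|\le2t^{-\ell}$. These intervals form a
restriction on which $a$ is flat, contrary to the choice of $\fp$.

Applying this to two elements in turn shows that the complement of $\fp$ is
closed under multiplication. Since $t_-\to\infty$, neither $1$ nor $\sigma$
is flat. Finally, $|J|\to\infty$ by Lemma~\ref{l-noether}. If $a\in\fp$, then
$a''$ is bounded, and a one-sided difference quotient with step $t^{-\ell}$
gives $a'=\cO(t^{-\ell})$.
\end{PROOF}

Let $\cR_\fp$ be the localization at $\fp$, with maximal ideal $\fm$; then
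$\cL\fm\subset\fm$. Whenever finitely many elements of $\cR_\fp$ are in use,
we restrict so that their denominators have moderate reciprocals. These
elements are then moderate functions of $t$, those in $\fm$ are flat, and the
same holds for their derivatives. Units have moderate reciprocals after a
further restriction. Property (A$'$) extends to these elements by taking
quotients of approximations.

\subsection{A Linear Equation for $\varphi$}

For $a\in\cR_\fp$, let $D^ia$ be the array of partial derivatives of order
$i$, regarded as a row vector acting on $(\R^n)^{\otimes i}$. For such a row
$\bc$, define
\[
  \nabla\bc=\cL\bc+\bc\sum_{k=1}^i
  I\otimes\dots\otimes DX\otimes\dots\otimes I,
\]
with $DX$ in the $k$th place. If $u$ is a tensor product of $i$ solutions of
the variational equation, then
\begin{equation}\label{pairing}
  (\bc u)'=(\nabla\bc)u .
\end{equation}
If $a\in\fm^i$, its derivatives of order less than $i$ lie in $\fm$, and the
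Leibniz rule gives
\begin{equation}\label{jet}
  D^i(\cL a)\equiv\nabla D^ia\pmod{\fm}.
\end{equation}

We construct elements $p_i\in\fm^i$, beginning with $p_0=p$. Given $p_i$, put
$\bc=D^ip_i$. Let $n_i\ge0$ be the least integer for which
$\bc,\nabla\bc,\dots,\nabla^{n_i}\bc$ are linearly dependent over
$\cR_\fp/\fm$. There is a monic differential operator $P_i$ of order $n_i$,
with coefficients in $\cR_\fp$, such that
\begin{equation}\label{annihilate}
  P_i(\nabla)\bc\equiv0\pmod{\fm}.
\end{equation}
Set $p_{i+1}=P_i(\cL)p_i$. This element lies in $\fm^i$, and
$D^ip_{i+1}\equiv0$ by~(\ref{jet}). Lemma~\ref{l-ZN} shows that
$p_{i+1}\in\fm^{i+1}$.

Let $\mathcal{I}$ be the ideal of $\cR_\fp$ generated by
$p,\cL p,\cL^2p,\dots$. By the Artin--Rees lemma,
$\mathcal{I}\cap\fm^{i_0}\subset\fm\mathcal{I}$ for some $i_0$. Put
$P=P_{i_0-1}\cdots P_0$, and let $m$ be its order. Then
$P(\cL)p\in\fm\mathcal{I}$. It follows that the ideal
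$(p,\dots,\cL^{m-1}p)+\fm\mathcal{I}$ contains $p$ and is stable under $\cL$,
so it equals $\mathcal{I}$. By Nakayama's lemma,
$\mathcal{I}=(p,\dots,\cL^{m-1}p)$. Since $p\ne0$, we have $m\ge1$, and
\begin{equation}\label{exact}
  P(d/dt)\,\varphi=\sum_{k<m}e_k\,\varphi^{(k)},\qquad e_k\in\fm .
\end{equation}
This equation is exact and homogeneous. The flat terms appear as
coefficients, so the equation remains useful however small $\varphi$ may be.

\subsection{Splitting the Variational Equation}

By (A$'$), we may replace $S$ by a symmetric admissible matrix at the cost of
adding $\cO(t^{-2})$ to $R$. By semialgebraic choice, this matrix equals
$Q\diag(d_1,\dots,d_n)Q^T$, where $Q$ is orthogonal, $d_1\ge\dots\ge d_n$, and
all entries are admissible. Using Lemma~\ref{l-adm}, restrict so that these
functions are analytic and the entries of $Q$ are monotone. Then $\int|Q'|$
is bounded. After another restriction, $\int(|R|+|Q'|)\to0$ and $Q$ converges
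uniformly to a constant matrix $Q_*$.

Apply Lemma~\ref{l-lev} to the equation for $Q^Tv$. It gives solutions of the
variational equation of the form
\begin{equation}\label{modes}
  u_k=W_*\bigl(\bfe_k+o(1)\bigr)\exp\int d_k,\qquad W_*=W^{-1}Q_* ,
\end{equation}
where $\bfe_k$ is the $k$th unit vector. The matrix $W_*$ is invertible over
$\cR_\fp$. For a multiindex $\alpha$ of length $i$, the tensor product
$u_\alpha$ of the corresponding solutions has the form
$W_*^{\otimes i}(\bfe_\alpha+o(1))\exp\int d_\alpha$, where $d_\alpha$ is the
sum of the corresponding $d_k$.

\subsection{Factoring the Operator}

Fix $i<i_0$ with $n_i\ge1$, and let $\bc=D^ip_i$. Let $\Omega$ be the matrix
with rows $(\nabla^k\bc)W_*^{\otimes i}$, $0\le k<n_i$. These rows are
independent modulo $\fm$. We apply Gaussian elimination to $\Omega$, with a
choice of pivots that is valid on the whole interval.

Consider a row that is nonzero modulo $\fm$. One of its entries has modulus
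at least $t^{-\ell}$ for some $\ell$. Approximate all its entries within
$\cO(t^{-\ell-1})$ by admissible functions, and restrict so that the same
approximation has the largest modulus throughout $J$. The corresponding entry
is not flat, so it is a unit, and its modulus is at least half that of every
other entry. Take it as the pivot, divide the row by it, and clear its column
in the subsequent rows. Treating the rows in order, we obtain
\[
  \Omega=\Gamma Z .
\]
Here $\Gamma$ is lower triangular and its diagonal entries are units of
$\cR_\fp$. The entries of $Z$ are bounded by $2$, and the pivot columns
$\alpha_1,\dots,\alpha_{n_i}$ of $Z$ form an upper triangular matrix with ones
on the diagonal.

Put $\chi_k=\bc u_{\alpha_k}$ and $\delta_k=d_{\alpha_k}$.
By~(\ref{pairing}) and~(\ref{modes}), the Wronskian of $\chi_1,\dots,\chi_k$
is
\begin{equation}\label{wronski}
  w_k=\Gamma_{11}\cdots\Gamma_{kk}\,(1+o(1))
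  \exp\int(\delta_1+\dots+\delta_k).
\end{equation}
None of these Wronskians vanishes. The monic operator of order $n_i$ that
annihilates the $\chi_k$ therefore has the classical factorization~\cite{Pol}
\[
  \tilde P_i=(d/dt-b_{n_i})\cdots(d/dt-b_1),\qquad
  b_k=\bigl(\log|w_k/w_{k-1}|\bigr)',\quad w_0=1 .
\]
By~(\ref{wronski}),
\begin{equation}\label{bk}
  b_k=\delta_k+\omega_k'/\omega_k,\qquad
  \mbox{with $\omega_k$ and $1/\omega_k$ moderate.}
\end{equation}
Differentiating the determinant $w_k$ by means of~(\ref{pairing}), we see
that each of its derivatives is a moderate multiple of $w_k$. Thus the $b_k$
and their derivatives are moderate.

The operator $P_i-\tilde P_i$ has order less than $n_i$ and sends $\chi_k$ to
$(P_i(\nabla)\bc)u_{\alpha_k}$. By Cramer's rule, each of its coefficients is
a determinant divided by $w_{n_i}$. By~(\ref{annihilate}), one row of this
determinant comes from a row vector with entries in $\fm$. That property is
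preserved by differentiation. Hence the coefficients of $P_i-\tilde P_i$ and
their derivatives are flat.

We do this for each $i<i_0$, multiply the factorizations, and renumber the
factors. Equation~(\ref{exact}) becomes
\begin{equation}\label{factored}
  (d/dt-b_m)\cdots(d/dt-b_1)\varphi=\sum_{k<m}\tilde e_k\,\varphi^{(k)} .
\end{equation}
The $\tilde e_k$ are flat, and the $b_k$ satisfy~(\ref{bk}). All the
$\delta_k$, together with $t$, are admissible for one tame family.

\subsection{Proof of Theorem~\ref{t-flat}}

For a large integer $\ell$, introduce the unknowns
\[
  v_k=\frac{t^{k\ell}}{\omega_k}\,(d/dt-b_{k-1})\cdots(d/dt-b_1)\varphi,
  \qquad k=1,\dots,m .
\]
Equation~(\ref{factored}) is equivalent to the system
\begin{align*}
  v_k'&=\Bigl(\delta_k+\frac{k\ell}{t}\Bigr)v_k
        +t^{-\ell}\,\frac{\omega_{k+1}}{\omega_k}\,v_{k+1},\qquad k<m,\\
  v_m'&=\Bigl(\delta_m+\frac{m\ell}{t}\Bigr)v_m+\sum_k\hat e_kv_k,
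\end{align*}
with flat $\hat e_k$. Choose $\ell$ so that the superdiagonal entries are
$\cO(t^{-2})$. By Lemma~\ref{l-adm}, we can restrict so that the difference of
any two of the functions $\delta_k+k\ell/t$ has constant sign. The other
coefficients have integrals $\cO(1/t_-)$. Lemma~\ref{l-lev} now gives a
fundamental matrix equal to $I+o(1)$ times a positive diagonal matrix. Its
leading principal minors do not vanish.

The map from $(\varphi,\dots,\varphi^{(m-1)})$ to $(v_1,\dots,v_m)$ is lower
triangular and invertible. Hence Eq.~(\ref{factored}) has $m$ solutions such
that, for every $k$, the Wronskian of the first $k$ has no zero on $J$.
By P\'olya's theorem~\cite{Pol}, every nontrivial solution of such an equation
has at most $m-1$ zeros. The integer $m$ does not depend on $j$, whereas the
number of zeros of $\varphi$ tends to infinity. This contradiction proves
Theorem~\ref{t-flat}.

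\section{The Finiteness Theorem\label{s-finite}}

\subsection{The Induction Hypothesis}

A \emph{graded family} is a family on intervals $[0,T]$ that solves
$x'=-G\mu+\gamma h$, where $\gamma T\le1$ and $G$ satisfies~(\ref{graded})
along the curves. The germs $a_{ik}$, $F$, and $h$ and the constant $c$ are
fixed, $H(x_*)$ is positive definite, and $\kappa_i$, $\gamma$, and $T$ depend
on $j$. Since
$|G_{ik}(x)-G_{ik}(\hat x)|\le C|x-\hat x|(\kappa_i\kappa_k)^{1/2}$, the lower
bound in~(\ref{graded}) extends, with $c/2$, to a fixed ball about $x_*$.
Lemma~\ref{l-basic} applies on this ball. We prove the following statement by
induction on $s$.

\begin{quote}
(H$_s$) Every graded family of rank at most $s$, in any dimension, is tame.
\end{quote}

This suffices for Theorem~\ref{t-finite}. Indeed, suppose that a sequence of
trajectories with $\gamma T\le1$ and of normalized polynomials has an
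unbounded number of isolated zeros. The trajectories have bounded length by
Lemma~\ref{l-basic}(b). We can therefore restrict to arcs whose length tends
to zero and which converge to a point. We may assume that the change of
coordinates in Lemma~\ref{l-graded} is the same for all $j$ and that its
parameters converge. Adjoining them as inert coordinates, we obtain a graded
family that is not tame.

\subsection{Proof for $\mathbf{s=0}$}

The equation is $x'=\gamma h(x)$. In the time $\gamma t$, the curves are
trajectories of one fixed germ and have duration at most $1$. Tameness follows
from Lemma~\ref{l-noether}.

\subsection{Proof for $\mathbf{s=1,2,\ldots}$}

Assume (H$_{s-1}$), and suppose that a graded family of rank $s$ is not tame.
Take $\varphi$ as in Section~\ref{s-flat}. Scale time so that
$\max(\kappa_1,\gamma)=1$, and pass to a subsequence on which
$\rho=(\kappa_1,\dots,\kappa_n,\gamma)$ converges. The curves $(x,\rho)$ are
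trajectories of one fixed germ $X$. By Lemma~\ref{l-noether}, $T\to\infty$, so
$\gamma\to0$ and $\kappa_1=1$. The same lemma allows us to restrict to
$J=[t_-,t_+]$ with $t_-\to\infty$. We retain the curves on all of $[0,t_+]$.
We shall verify hypotheses (A) and (B) of Theorem~\ref{t-flat} on a further
restriction.

\subsubsection{Choosing the fast variables}

Call the index $i$ \emph{fast} if $\kappa_it\ge t^{c}$ on $J$ for some $c>0$.
Call it \emph{slow} if, for every $c>0$, we have $\kappa_it\le t^{c}$ on $J$
for large $j$. Both properties survive restriction. The diagonal argument of
Lemma~\ref{l-prime}, applied to the half-lines
$\{t:\kappa_it\ge t^{1/\ell}\}$, gives a restriction on which every index is
fast or slow. The fast indices are then $1,\dots,M$, where $1\le M\le s$.

Cutting $J$ at $t=1/\kappa_{M+1}$ and restricting again, we reach one of two
cases:
\[
  \mbox{(I)}\quad\kappa_{M+1}t_+\le1,\qquad\qquad
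  \mbox{(II)}\quad\kappa_{M+1}t_-\ge1 .
\]
Put $\eps=\max(\kappa_{M+1},1/t_+)$ and $\beta=\eps/\kappa_M$. Then
$\gamma\le\eps$, and for some $c>0$,
\begin{equation}\label{scales}
  \eps t_+=t_+^{o(1)},\qquad \beta\le t_+^{-c},\qquad \beta\eps t_+\to0 .
\end{equation}
In case (II) we also have $t_-\ge1/\eps\ge t_+^{1/2}$.

Write $x=(z,y)$, where $z$ consists of the fast coordinates. The system reads
\[
  z'=-G_{zz}\mu_z+\eps\phi_z(x),\qquad y'=\eps\phi_y(x).
\]
Let $\Delta=\diag(\kappa_1,\dots,\kappa_M)$ and $\Gamma=\Delta^{-1}G_{zz}$.
The functions $\phi_z$, $\phi_y$, $\Gamma$, and $\kappa_M\Delta^{-1}$ are
analytic in $x$ and in finitely many ratios of the numbers $\kappa_i$, $\eps$,
and $\gamma$, all lying in $[0,1]$. We may assume that these ratios and
$\gamma t_+$ converge, and we treat them as parameters. By~(\ref{graded}),
$\det\Gamma$ is bounded below, so $\Gamma^{-1}$ is also analytic.

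Average the equation $\Delta^{-1}z'=-\Gamma\mu_z+\cO(\beta)$ over $[0,t_+]$.
Since $\kappa_Mt_+\to\infty$, we find that $\mu_z(x_*)=0$. As $H_{zz}$ is
invertible, the equation $\mu_z=0$ defines an analytic graph $z=\psi_0(y)$
through $x_*$.

\subsubsection{Establishing hypothesis (A)}

Fix $\ell\ge1$. The defect of a graph $z=\psi(y)$ in the invariance equation
is
\[
  \mathcal{D}=\Delta\Bigl[-\Gamma\mu_z
  +\beta\kappa_M\Delta^{-1}\bigl(\phi_z-(D\psi)\phi_y\bigr)\Bigr]_{z=\psi(y)} .
\]
Treat $\beta$ as an independent parameter, substitute
$\psi=\psi_0+\beta\psi_1+\dots+\beta^q\psi_q$, and equate powers of $\beta$ in
the bracket, as in~\cite[Section~2]{ZKK1}. At each order we solve a linear
equation with the invertible matrix $\Gamma H_{zz}$. The coefficients are
analytic in $y$ and the parameters, and $\mathcal{D}=\cO(\beta^{q+1})$.
By~(\ref{scales}), we can fix $q$ so that $\mathcal{D}=\cO(t_+^{-2\ell-2})$.

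Step 1. The trajectory is close to this graph on $J$.
Apply Lemma~\ref{l-basic}(c) on $[0,t_+]$ with $\hat x=(\psi(y),y)$. Both
$\hat x'$ and $g(\hat x)$ are $\cO(\eps)$, and
$\zeta=g(\hat x)-\hat x'=\cO(|\mathcal{D}|+\eps|e|)$. Since $e$ has only fast
components,
\[
  \delta\mu\cdot G\,\delta\mu\ge c\kappa_M|\delta\mu_z|^2\ge c'\kappa_M|e|^2 .
\]
Because $\eps=o(\kappa_M)$, inequality~(\ref{compare}) gives
$(V^{1/2})'\le-c\kappa_MV^{1/2}+C|\mathcal{D}|$. The index $M$ is fast, so
\begin{equation}\label{close}
  |z-\psi(y)|\le C\exp(-c\kappa_Mt)+Ct_+^{-2\ell-1}=\cO(t^{-2\ell-1})
  \quad\mbox{on }J .
\end{equation}

Step 2. The reduced equation $\tilde y'=\eps\phi_y(\psi(\tilde y),\tilde y)$
is graded and has smaller rank.
Put $\tilde F(y)=F(\psi_0(y),y)$. Its gradient is $\mu_y(\psi_0(y),y)$, and
its Hessian is a Schur complement of $H$, hence positive definite. Since
$\mu_z$ vanishes on the graph of $\psi_0$, the reduced equation is
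\begin{equation}\label{reduced}
  \tilde y'=-G_{yy}(\psi_0,\tilde y)\nabla\tilde F(\tilde y)
  +\frac1{t_+}\Bigl[\gamma t_+\,h_y(\psi_0,\tilde y)
  +\beta\eps t_+\,\tilde h(\tilde y)\Bigr].
\end{equation}
Here $\tilde h=\beta^{-1}(\phi_y(\psi,y)-\phi_y(\psi_0,y))$ is analytic in
$y$, $\beta$, and the parameters. The factors $\gamma t_+$ and
$\beta\eps t_+$ converge. Once all these parameters are adjoined as inert
coordinates, the bracket is a fixed analytic germ. Thus Eq.~(\ref{reduced})
is a graded system of rank $s-M$, with forcing strength $1/t_+$. All
higher-order corrections have been absorbed into the forcing.

Step 3. A solution of the reduced equation follows $y$.
By~(\ref{close}), $y$ satisfies~(\ref{reduced}) on $J$ with a residual
$\cO(t^{-2\ell-1})$. In case (I), the Lipschitz constant of~(\ref{reduced}) is
$\cO(\eps)=\cO(1/t_+)$. We set $\tilde y(t_+)=y(t_+)$, and Gronwall's
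inequality in backward time gives $y-\tilde y=\cO(t^{-2\ell})$. In case (II),
we set $\tilde y(t_-)=y(t_-)$. Inequality~(\ref{stable}) for the reduced
system gives $y-\tilde y=\cO(t_-^{-2\ell})=\cO(t^{-\ell})$. In both cases the
estimate shows, by continuation, that $\tilde y$ exists on $J$ and converges
uniformly to the limit of $y$.

Let $\xi$ consist of $\tilde y$, all the inert parameters including $\rho$,
and the coordinate $t/(jt_+)$. The last coordinate tends to zero, and its
derivative is part of the forcing if $1/j$ is included among the parameters.
After a shift of time, $\xi$ is a graded family of rank $s-M$, so it is tame
by (H$_{s-1}$). The function $t$ is admissible for $\xi$, and
$x=(\psi(\tilde y),\tilde y)+\cO(t^{-\ell})$. This is hypothesis (A) for the
family $(x,\rho)$.

\subsubsection{Establishing hypothesis (B)}

The variational equation of $X$ is
$u_x'=(Dg)u_x+(D_\rho g)u_\rho$, $u_\rho'=0$, and $D_\rho g$ is bounded. Take
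\[
  W=\begin{pmatrix}H^{1/2}&0\\0&t^2I\end{pmatrix},\qquad
  S=\begin{pmatrix}-H^{1/2}GH^{1/2}&0\\0&(2/t)I\end{pmatrix}.
\]
These matrices have the required analytic form, since $G$ is linear in $\rho$.
Lemma~\ref{l-basic}(a) gives $R=\cO(|x'|+\gamma+t^{-2})$, and the integral of
this quantity is bounded by Lemma~\ref{l-basic}(b).

Theorem~\ref{t-flat} now shows that the family is tame on $J$, contrary to the
choice of $\varphi$. This proves (H$_s$), and with it Theorem~\ref{t-finite}.

\section{Analysis of the CSP Method\label{s-analysis}}

The proof of Lemma~\ref{l-adm} uses only a bound on the zeros of linear
combinations of fixed analytic functions. By Theorem~\ref{t-finite}, the lemma
therefore holds uniformly over all trajectories of~(\ref{system}) with
$\gamma T\le1$. In this section, admissible functions are built from functions
analytic near $K$ and from arbitrary constants.

Fix a semialgebraic rule that assigns an eigenframe $E$ to the pair $(G,H)$.
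The entries of $E$ are bounded and admissible. Wherever $E$ is differentiable,
Lemma~\ref{l-basic}(a) shows that the choice $A^{(0)}=E$ gives
\begin{equation}\label{Lambda0}
  \Lambda_{(0)}=-\diag(\lambda_1,\dots,\lambda_n)+R,\qquad
  |R|\le C(|x'|+\gamma+|E'|).
\end{equation}

\subsection{Proof of Theorem~\ref{t-ideal}}

Cut $[0,T]$ into boundedly many intervals in whose interiors the entries of
$E$ are analytic and monotone. On each of them, $E$ extends continuously to
the endpoints, where it is still an eigenframe. By Lemma~\ref{l-basic}(b),
$\int(|R|+|E'|)\le C$. Given a small $\eta_1>0$, cut further so that this
integral is at most $\eta_1$ on each piece.

The $\lambda_i$ are ordered, so Lemma~\ref{l-lev} applies to $\Lambda_{(0)}$.
Let $Y$ be the matrix it provides, and put $A=E(I+Y)$. Then
$A\exp(-\int\diag(\lambda_i))$ is a fundamental matrix of $u'=(Dg)u$. Hence
$A$ is $C^1$ and satisfies~(\ref{ideal}). Both $|A-E|$ and the variation of
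$A$ are at most $C\eta_1$. A suitable choice of $\eta_1$ proves the theorem.

\subsection{Proof of Theorem~\ref{t-refine}}

If we assign the value zero to the inverse of a singular matrix, the
refinements involve only semialgebraic operations and differentiation.
By repeated use of Lemma~\ref{l-adm}, all matrices arising in $q$ refinements,
for every $M$, are admissible off a bounded number of points. This proves
Corollary~\ref{c-switch}, when the lemma is applied to the indicator function
of the condition.

Choose the stages so that every entry of these matrices, of $x$, and of
$f=B_{(q)}g$ is analytic and either convex or concave in their interiors. The
derivative of such an entry lies between its two one-sided difference
quotients. Hence, if $J''$ is obtained from a subinterval $J'$ of a stage by
removing a length $\delta$ at each end, each of these matrices or vectors $Z$
satisfies
\begin{equation}\label{bern}
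  \sup_{J''}|Z'|\le\frac{2n}{\delta}\sup_{J'}|Z| .
\end{equation}
The rate constants do not appear in this inequality, which takes the place of
the small parameter.

Let $\delta=\tau/(4q+4)$ and $\varkappa=2n/\delta$. For $0\le i\le2q+1$, let
$J_i$ be the interval with center $t_0$ and radius $\tau/2-i\delta$. Applying
(\ref{bern}) to $x$ and $E$ on $J$, with margin $\tau/2$, gives
$|x'|+|E'|\le C/\tau$ on $J_0$. Also $\gamma\le1/\tau$. Thus, on $J_0$,
Eq.~(\ref{Lambda0}) holds with $|R|\le\omega:=C_0/\tau$, where $C_0$ does not
depend on $q$.

Write $\lambda=\min_J\lambda_M$ and $\varrho=\max_J\lambda_{M+1}/\lambda_M$.
Take the constant in~(\ref{epsJ}) so large that
\begin{equation}\label{choice}
  \varrho+\frac{20(q+1)\omega+4\varkappa}{\lambda}\le\eps_J\le1 .
\end{equation}
We claim that on $J_i$, for $0\le i\le q$, the off-diagonal blocks of
$\Lambda_{(i)}$ have norm at most $\omega\eps_J^i$, and its diagonal blocks
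differ from those of $-\diag(\lambda_k)$ by at most
$\omega+4i\omega^2/\lambda\le2\omega$. This is true for $i=0$. Assume it for
some $i<q$. Then $\Lambda_{(i)}^{11}$ is invertible, and
\[
  |U|,\ |L|\le\frac{\omega\eps_J^i}{\lambda_M-2\omega}
  \le\frac{2\omega\eps_J^i}{\lambda}.
\]
Denote $\Lambda_{(i)}$ by $\Lambda$ and $\Lambda_{(i+1)}$ by $\Lambda_+$.
From~(\ref{Lambda}) and~(\ref{update}),
\begin{align*}
  \Lambda_+^{12}&=U(\Lambda^{22}-\Lambda^{21}U)+U', &
  \Lambda_+^{11}&=\Lambda^{11}+U\Lambda^{21}+\Lambda_+^{12}L,\\
  \Lambda_+^{22}&=\Lambda^{22}-\Lambda^{21}U-L\Lambda_+^{12}, &
  \Lambda_+^{21}&=\Lambda_+^{22}L-LU\Lambda^{21}-L' .
\end{align*}
By~(\ref{bern}) and~(\ref{choice}), we have on $J_{i+1}$
\[
  |\Lambda_+^{12}|\le\omega\eps_J^i
  \Bigl(\frac{\lambda_{M+1}+3\omega}{\lambda_M-2\omega}
  +\frac{2\varkappa}{\lambda}\Bigr)
  \le\omega\eps_J^i\Bigl(\varrho+\frac{10\omega+2\varkappa}{\lambda}\Bigr)
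  \le\omega\eps_J^{i+1}.
\]
It follows that each diagonal block changes by at most $4\omega^2/\lambda$.
The displayed bound then holds for $\Lambda_+^{21}$ as well, and the claim
is proved.

The norms of $A^{(q)}$ and $B_{(q)}$ exceed those of $E$ and $E^{-1}$ by a
factor of at most $(1+2\omega/\lambda)^{2q}\le2$. In particular,
$|f|\le C_1/\tau$ on $J_q$, with $C_1$ independent of $q$. Write
$f=(f^1,f^2)$, so that $f^1=B^1_{(q)}g$. By~(\ref{Lambda}),
\[
  f^1=(\Lambda_{(q)}^{11})^{-1}\bigl((f^1)'-\Lambda_{(q)}^{12}f^2\bigr).
\]
Let $s_i=\sup_{J_{q+i}}|f^1|$. Inequalities~(\ref{bern}) and~(\ref{choice})
give
\[
  s_{i+1}\le\tfrac12\eps_Js_i+\tfrac12\eps_J^{q+1}C_1/\tau .
\]
By induction, $s_i\le\eps_J^iC_1/\tau$ for $i\le q+1$. The case $i=q+1$ is the
last inequality in~(\ref{refine}). This proves Theorem~\ref{t-refine}.

\section{Applications to Kinetic Equations\label{s-appl}}

\subsection{Closed Mass-Action Networks}

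Consider reactions $\alpha_r\rightleftharpoons\beta_r$, with
$\nu_r=\beta_r-\alpha_r$ and
\[
  x'=\sum_r\nu_rw_r,\qquad w_r=k_r^+x^{\alpha_r}-k_r^-x^{\beta_r},
  \qquad k_r^\pm>0 .
\]
Detailed balance means that $\log(k_r^+/k_r^-)=\nu_r\cdot\theta$ for some
$\theta\in\R^n$. The system then has the form~(\ref{system}), with
$k_r=k_r^+$ and
\[
  F=\sum_ix_i(\log x_i-1-\theta_i),\qquad
  m_r=x^{\alpha_r}\int_0^1\exp(u\,\nu_r\cdot\nabla F)\,du .
\]
The results of Section~\ref{s-CSP} therefore hold on compact subsets of the
positive orthant, uniformly for bounded $\theta$. For the count of zeros, the
restriction on $\theta$ can be removed.

\begin{COROLLARY}\label{c-mass}
For every reversible network and all $d,R\ge1$ there is an $N$ with the
following property. Take any rate constants in detailed balance and any
positive solution on $[0,T]$ such that
$\max_{i,t}x_i(t)\le R\min_{i,t}x_i(t)$. Then every polynomial of degree at
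most $d$ has at most $N$ isolated zeros along the solution. In particular, the
number of strict extrema of each concentration is bounded in terms of the
network and $R$.
\end{COROLLARY}
\begin{PROOF}
Scaling $t$ and $x$ preserves detailed balance, so we may take $T=1$ and
$K=[1,R]^n$. Suppose that the number of zeros tends to infinity along a
sequence. After passing to a subsequence and reversing some reactions, each
$\nu_r\cdot\theta$ either stays bounded or tends to $+\infty$. Call the
reactions of the second kind one-sided. Let $\theta^0$ be the orthogonal
projection of $\theta$ on the span of the $\nu_r$ of the other reactions. It
is bounded, and it can replace $\theta$ in those reactions.

Let $\omega$ be the value of $\theta-\theta^0$ at one fixed large index. Then
$\nu_r\cdot\omega$ is positive for the one-sided reactions and zero for the
others. For a one-sided reaction, $w_r\ge k_r^+/2$ on $K$ at all large
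indices. Integrating $(\omega\cdot x)'=\sum_r(\nu_r\cdot\omega)w_r$ over
$[0,1]$, we see that the constants $k_r^\pm$ of the one-sided reactions are
bounded. These reactions can thus be included in $h$, with $\gamma=1$ and
bounded parameters. This contradicts Theorem~\ref{t-finite}. The last
assertion follows because $x_i'$ is a polynomial in $x$.
\end{PROOF}

\subsection{Fast--Slow Systems}

The systems considered in~\cite{ZKK1} have the form
\begin{equation}\label{fs}
  y'=\eps g_1(y,z,\eps),\qquad z'=g_2(y,z,\eps).
\end{equation}
Assume that $g_1$ and $g_2$ are analytic and that $g_2(y,h_0(y),0)=0$ for an
analytic function $h_0$ on a closed ball. Assume also that the eigenvalues of
$D_zg_2(y,h_0(y),0)$ are simple and have negative real parts. No thermodynamic
structure is required. We consider small $\eps>0$ and solutions of duration at
most $1/\eps$ that stay in a thin closed tube about the graph of $h_0$.

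\begin{COROLLARY}\label{c-fs}
If the fast eigenvalues are real at every point of the ball, then the number
of isolated zeros of a polynomial of given degree along these solutions is
bounded independently of $\eps$, the polynomial, and the solution. Otherwise,
this number is unbounded already for degree one.
\end{COROLLARY}
\begin{PROOF}
A quadratic Lyapunov function gives $|z-h_0(y)|\le C(\exp(-ct)+\eps)$ in a
thin tube, so the solutions have bounded length. Suppose that the eigenvalues
are real and the bound fails. With $\eps$ adjoined as an inert coordinate, we
obtain a family that is not tame. By Lemma~\ref{l-noether}, its duration tends
to infinity. Hence $\eps\to0$, and the limit point lies on the graph of $h_0$.

Near that point, choose an analytic matrix $Q(y)$ that diagonalizes $D_zg_2$,
and put $\zeta=Q(y)(z-h_0(y))$. Then
$\zeta'=-\Delta(y)\zeta+\cO(|\zeta|^2)+\cO(\eps)$, with $\Delta$ diagonal and
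positive. The quadratic remainder is a combination of the vectors
$\zeta_k\zeta_\ell\bfe_i$ with analytic coefficients. With
$S_{ik}=\bfe_i\bfe_k^T+\bfe_k\bfe_i^T$, we have the identity
\[
  2\zeta_k\zeta_\ell\,\bfe_i
  =(\zeta_kS_{i\ell}+\zeta_\ell S_{ik}-\zeta_iS_{k\ell})\,\zeta ;
\]
compare~\cite{BM}. Thus $\zeta'=-G\zeta+\cO(\eps)$, where $G$ is analytic,
symmetric, and positive definite near the limit point. The family is therefore
graded, with $F$ equal to half the squared norm, $\gamma=\eps$, and $\kappa_i$
equal to $1$ for the components of $\zeta$ and $0$ for the others. This
contradicts (H$_s$).

Conversely, suppose that there is a nonreal eigenvalue $\lambda$, with
eigenvector $v$, at a point $y_0$, which we may take in the interior of the
ball. For $\eps=0$ there is a solution with $y=y_0$ and
$z=h_0(y_0)+\mathrm{Re}(\exp(\lambda t)v)+o(|\exp(\lambda t)|)$ as
$t\to\infty$~\cite[Chapter~X]{Har}. A suitable affine function changes sign
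infinitely often along it. Any finite number of these sign changes persists
for small $\eps$.
\end{PROOF}

\subsection{The Michaelis--Menten--Henri Reaction}

The scaled equations of this reaction are
\[
  s'=\eps\bigl(-s+(s+a-b)c\bigr),\qquad c'=s-(s+a)c,\qquad a>b>0 .
\]
On a compact rectangle in $s\ge0$ they have the form~(\ref{system}), with
$\gamma=\eps$, one vector $\nu=(0,1)^T$, $k=1$, $m=s+a$, and
\[
  F=\frac12\Bigl(c-\frac{s}{s+a}\Bigr)^2+Cs^2
\]
for large $C$. The relaxation rates are $s+a$ and $0$. On an interval with
$\tau$ of order $1/\eps$, we have $\eps_J=\cO(\eps)$, and
Theorem~\ref{t-refine} gives $B^1_{(q)}g=\cO(\eps^{q+2})$. This agrees with the
order found in~\cite[Section~3]{ZKK1} for an initial basis of eigenvectors.

The unscaled reversible mechanism
$S+E\rightleftharpoons C\rightleftharpoons E+P$, with any number of inhibition
steps $E+I_i\rightleftharpoons EI_i$, has independent stoichiometric vectors.
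It is therefore in detailed balance for all rate constants. If the
concentrations and equilibrium constants stay in compact positive ranges,
Theorems~\ref{t-ideal} and~\ref{t-refine} apply with one bound on the number
of stages, however the speeds of the reactions are ordered or spaced.

\section{Relation to Other Finiteness Theorems\label{s-disc}}

For first-order kinetics in detailed balance, the concentrations are sums of
real exponentials~\cite{Hea}, and the number of extrema is bounded by Rolle's
theorem; see also~\cite{Hod}. For general polynomial vector fields, Novikov and
Yakovenko~\cite{NY} bound the number of zeros by using an ascending chain of
ideals to derive a linear equation. Their bound grows with the size of the
coefficients and of the time interval, and hence with the stiffness. The ideal
$\mathcal{I}$ in Section~\ref{s-flat} is taken from their approach. The role of
real spectra is familiar from linear Fuchsian systems~\cite{BY}.

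Ding~\cite{Din} and Do, Jentzen, and Kuckuck~\cite{DJK} have recently proved
the non-oscillation conjecture for analytic and for definable gradient flows.
They allow arbitrary degenerate critical points, which we exclude. Their main
theorems concern one trajectory of one gradient system. For $\gamma=0$ our
systems are gradient flows on each stoichiometric class, but the metric
degenerates as the rate constants vary, and uniformity is the point at issue.
For $\gamma>0$ they are in general not gradient flows. Our proof does not use
these results.

Several other ideas come from earlier work. Tensor powers of the variational
equation are used as in~\cite{MRS}. The relation between oscillation and
contact of infinite order with a curve was studied in dimension three
in~\cite{CMS}. The ordering of reactions in Lemma~\ref{l-graded} follows the
spirit of~\cite{GRZ}, and Lemma~\ref{l-basic}(b) is a nonlinear counterpart of
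the length bounds for products of projections in~\cite{GT}.

None of the three main hypotheses can simply be dropped.
Corollary~\ref{c-fs} shows that stability of the fast modes cannot replace the
symmetry of $G$. Convexity of $F$ is also needed. In the system $y'=-\eps z$,
$z'=y-z^2$, the fast equation is a gradient flow, but the eigenvalues at the
origin are $\pm i\eps^{1/2}$, so small solutions change sign on the order of
$\eps^{-1/2}$ times in one unit of slow time. Finally, the bound in
Corollary~\ref{c-mass} must depend on $R$. The network
$A+X\rightleftharpoons2X$, $X+Y\rightleftharpoons2Y$, $Y\rightleftharpoons B$
is always in detailed balance. With a large supply of $A$, a correspondingly
small first rate constant, and small reverse constants, it follows the
Lotka--Volterra equations through any prescribed number of periods.

The results have two further limitations. The ideal basis is constructed along
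a trajectory, and we do not claim that it comes from a field of bases on the
phase space. The bounds $N$ and $N_q$ are obtained by contradiction, so the
proof gives no estimate of their size or of their dependence on the mechanism.

\appendix
\section{Auxiliary Lemmas}

The first lemma is the qualitative form of the argument in~\cite{NY}.

\begin{LEMMA}\label{l-noether}
Let $X$ be a germ of an analytic vector field and $p$ a germ of an analytic
function at $x_*$. There are a neighborhood of $x_*$ and an $N$ such that $p$
has at most $N(1+T)$ isolated zeros along any solution of $x'=X(x)$ of
duration $T$ in that neighborhood.
\end{LEMMA}
\begin{PROOF}
The ideals $(p,\cL p,\dots,\cL^kp)$ stabilize. Hence $\varphi=p(x(t))$ solves
an equation $\varphi^{(m)}=\sum_{k<m}c_k\varphi^{(k)}$ with uniformly bounded
coefficients. Suppose that $\varphi$ has $m$ zeros in an interval of length
$\delta\le1$. By Rolle's theorem,
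$\sup|\varphi^{(k)}|\le\delta\sup|\varphi^{(m)}|$ on this interval for all
$k<m$. For small $\delta$, the equation then forces $\varphi\equiv0$.
\end{PROOF}

The second lemma is Levinson's theorem~\cite{Lev} on a finite interval.

\begin{LEMMA}\label{l-lev}
Let $D=\diag(d_1,\dots,d_n)$ be real and continuous on $[t_0,t_1]$, and suppose
that each difference $d_i-d_k$ is nonnegative throughout or nonpositive
throughout. There are constants $\eta_0$ and $C$, depending only on $n$, such
that if $\eta=\int|R|\le\eta_0$, then $v'=(D+R)v$ has a fundamental matrix
$(I+Y)\exp\int D$ with
\[
  \sup|Y|+\int|Y'|\le C\eta .
\]
\end{LEMMA}
\begin{PROOF}
We must solve $Y_{ik}'=(d_i-d_k)Y_{ik}+(R+RY)_{ik}$. Impose $Y_{ik}(t_0)=0$ if
$d_i\le d_k$ throughout, and $Y_{ik}(t_1)=0$ otherwise. In the resulting
integral equations all exponential kernels are at most $1$. The contraction
principle gives a solution with $\sup|Y|\le C\eta$. Integrating the
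differential inequality for $|Y_{ik}|$ from the chosen endpoint gives
$\int|d_i-d_k||Y_{ik}|\le\int|R+RY|$. This bounds $\int|Y'|$.
\end{PROOF}

The third lemma is a local form of the Zariski--Nagata theorem.

\begin{LEMMA}\label{l-ZN}
Let $\fp$ be a prime ideal of the ring $\cR=\R\{x_1,\dots,x_n\}$ of convergent
power series, and let $\fm$ be the maximal ideal of $\cR_\fp$. If $a\in\fm^i$
and all partial derivatives of $a$ of order $i$ lie in $\fm$, then
$a\in\fm^{i+1}$.
\end{LEMMA}
\begin{PROOF}
By Noether normalization for analytic algebras~\cite{Rui}, after a linear
change of coordinates $\cR/\fp$ is a finite extension of $\R\{x_1,\dots,x_d\}$,
and $\cR_\fp$ is a regular local ring of dimension $n-d$. For $k>d$, the minimal
polynomial of $x_k$ is an element $\pi_k\in\fp$ that involves only
$x_1,\dots,x_d$ and $x_k$, and $\partial_k\pi_k\notin\fp$. The $\pi_k$ are
therefore independent modulo $\fm^2$, so they generate $\fm$. Write
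$a=\sum_{|\alpha|=i}c_\alpha\pi^\alpha$. Then
\[
  \partial^\alpha a\equiv
  \alpha!\,c_\alpha\prod_{k>d}(\partial_k\pi_k)^{\alpha_k}\pmod{\fm},
\]
so every $c_\alpha$ lies in $\fm$.
\end{PROOF}

\end{document}
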